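\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{pb}{Problem}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\eff}{\mathsf{eff}}
\newcommand{\dep}{\mathsf{dep}}
\newcommand{\cred}{\mathsf{cr}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\PSpace}{\mathsf{PSPACE}}
\newcommand{\ExpSpace}{\mathsf{EXPSPACE}}

\title{Nash Rational Verification in Energy Games\\ Is Decidable up to Three Opponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
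We study how the number of players affects rational verification in multiplayer energy games. Brice, Raskin and van den Bogaard proved that problem undecidable for Nash equilibria, by a reduction in which the system faces four opponents. We show that four is optimal: the problem is $\coNP$-complete against one opponent, $\PSpace$-complete against two, and decidable against three. More generally, for any number of players, the existence of a Nash equilibrium with $w$ prescribed winners and $\ell$ prescribed losers is decidable if and only if $\min(w,\ell)\le 1$.
\end{abstract}

\section{Introduction}

A controller often shares its environment with agents that pursue goals of their own. It is then too demanding to require correctness against all their behaviors. \emph{Rational verification} asks whether a given strategy of the controller, called \emph{Leader}, meets its specification whenever the other players, its \emph{opponents}, respond with an equilibrium.

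One of the simplest quantitative goals is never to run out of a resource. In \emph{energy games}, each player has one resource and that goal. Brice, Raskin and van den Bogaard~\cite{BRB} proved that rational verification is undecidable in those games. For subgame-perfect equilibria, their reduction needs only two opponents. For Nash equilibria (NEs), it needs four: each counter of a two-counter machine is stored by a player who wins and by a player who loses. We determine here whether a smaller environment, or another balance between winners and losers, could have the same power.

\subsection{Contributions}

Our main result is that Nash rational verification in energy games is decidable exactly when the number of opponents is bounded by three (Theorem~\ref{thm_rv}). It is $\coNP$-complete against one opponent, and $\PSpace$-complete against two.

We derive it from a study of the \emph{payoff problem}: is there an NE whose winners are exactly the given players? With $w$ winners and $\ell$ losers, that problem is decidable if and only if $w\le1$ or $\ell\le1$ (Theorem~\ref{thm_payoff}). With one winner it belongs to $\ExpSpace$, and to $\PSpace$ for a fixed number of players. With one loser it is Ackermann-complete. Table~\ref{table} sorts the results by number of players.

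\begin{table}[h]
\centering\small
\begin{tabular}{l|c|c|c|c|}
 & $n=1$ & $n=2$ & $n=3$ & $n\ge4$\\ \hline
Verification, $n$ opponents & $\coNP$-comp. & $\PSpace$-comp. & decidable & undecidable~\cite{BRB}\\ \hline
Payoff problem, $n$ players & poly.~\cite{BFLMS} & $\PSpace$-comp. & $\PSpace$-comp. & undecidable~\cite{BRB}\\ \hline
\end{tabular}
\caption{Nash equilibria in energy games}\label{table}
\end{table}

The case of one winner (Theorem~\ref{thm_one_vital}) is the main technical contribution. Along an NE outcome, the energy levels of the losers behave as counters that can all be tested for zero. Unlike in a counter machine, a counter that becomes negative does not block the run: it is exempted from all later tests. We show that a single winner cannot prevent a run from taking advantage of that rule once the counters are large. The case of one loser follows more directly from the literature on vector addition systems.

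We do not determine the exact complexity against three opponents: that problem is $\PSpace$-hard and primitive recursive. Nor do we prove a lower bound matching $\ExpSpace$.

\subsection{Related works}

The complexity of rational verification for temporal objectives is studied by Gutierrez, Najib, Perelli and Wooldridge~\cite{GNPW}. Our setting, the product game and the undecidability proof come from~\cite{BRB}; see also Brice's thesis~\cite{Brice}. To our knowledge, the cases below the undecidability bound had not been settled. Kupferman and Shamash Halevy~\cite{KS} locate a decidability border for zero-sum games in which both sides have energy constraints. Condurache, Dima, Oualhadj and Troquard~\cite{CDOT} study rational synthesis with a shared resource.

Several of our tools are borrowed from the theory of vector addition systems. Rearranging cycles into linear path schemes, and analyzing those by integer programming, is classical (see~\cite{Blondin}). Treating large counters by induction goes back to Rackoff~\cite{Rackoff}. The weighted sum in the proof of Lemma~\ref{lm_flat} resembles the controlling counter of Czerwi\'nski and Orlikowski~\cite{CO}. Reachability in dimension three was very recently shown to be in $\PSpace$~\cite{Dim,ThreeVASS}. We use the length bound of the preprint~\cite{Dim} in Theorem~\ref{thm_three}, and through it in the $\PSpace$ entries of Table~\ref{table}. No decidability result depends on it.

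\subsection{Structure of the paper}

Section~\ref{sec_back} gives the definitions and the known results that we use. Section~\ref{sec_constr} translates our problems into counter systems and proves the lower bounds. Section~\ref{sec_winner} treats one winner, and Section~\ref{sec_loser} one loser. Section~\ref{sec_main} derives the two classifications. The longer proofs are in the appendices.

\section{Background}\label{sec_back}

\subsection{Graphs, games and strategies}

An \emph{energy game} has a finite set $\Pi$ of players, a finite directed graph $(V,E)$ without dead ends, an initial vertex $v_0$, a partition $(V_i)_{i\in\Pi}$ of $V$, and rewards $r_i:E\to\ZZ$. Numbers are written in binary; rational rewards can be scaled to integers. A \emph{play} is an infinite path from $v_0$, and a \emph{history} is a finite one.

The \emph{energy level} of player $i$ starts at $0$, and each edge $e$ adds $r_i(e)$ to it. If it becomes negative, it is replaced by $\bot$ forever. We regard $\bot$ as smaller than every integer. Player $i$ \emph{loses}, with payoff $0$, if that happens, and \emph{wins}, with payoff $1$, otherwise.

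A \emph{strategy} of player $i$ chooses an outgoing edge after each history that ends in $V_i$. A \emph{profile}, made of one strategy per player, determines a play, its \emph{outcome}.

The \emph{credit} $\cred_i(v)\in\NN\cup\{+\infty\}$ is the least energy level with which player $i$ can win from $v$ against all strategies of the others. From a lower level, the others can force $i$ to lose. Finite credits are at most $|V|\max_e|r_i(e)|$. Comparing a credit with a given number is in $\NP\cap\coNP$, and takes polynomial time if there is only one player~\cite{BFLMS,Brim}.

\subsection{Equilibria and decision problems}

A profile is an \emph{NE} if no player can increase their payoff by changing their strategy alone. Every energy game has an NE~\cite{GU}. When a player $\LL$, called Leader, is distinguished, a profile is an \emph{$\LL$-fixed NE} if that condition holds for the other players, the \emph{opponents}. As in~\cite{BRB}, a set of strategies of Leader is specified by a \emph{Mealy machine}: a finite transducer, possibly non-deterministic, that reads the history and outputs Leader's moves.

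\begin{pb}[Nash rational verification]
The input is an energy game, a Mealy machine for Leader, and a rational $t$. Is Leader's payoff greater than $t$ in all the $\LL$-fixed NEs in which Leader follows the machine?
\end{pb}

\begin{pb}[Payoff problem]
The input is an energy game and a set $\Omega\subseteq\Pi$. Is there an NE whose set of winners is exactly $\Omega$?
\end{pb}

The machine can be eliminated as follows.

\begin{theorem}[Product game~\cite{BRB}]\label{thm_product}
From an instance of Nash rational verification, one can build in polynomial time an energy game with one additional player, Demon, whose rewards are all zero, and in which Leader controls no vertex. The instance is positive if and only if every NE of that game gives Leader a payoff greater than $t$.
\end{theorem}

\subsection{Vector addition systems}

A \emph{vector addition system with states} (VASS) of dimension $d$ is a finite graph whose edges add vectors of $\ZZ^d$ to $d$ counters that must stay nonnegative. We use the following results.
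\begin{itemize}
\item[(V1)] Reachability is decidable even if one counter can be tested for zero~\cite{Reinhardt}. It can then be decided in Ackermannian time, and in primitive recursive time for fixed $d$~\cite{GCL}. It is Ackermann-hard already without tests~\cite{CO,Leroux}.
\item[(V2)] Reachability is $\PSpace$-hard for one counter that must also stay below a given bound~\cite{FJ}.
\item[(V3)] Fix $d$, and let $N\ge2$ bound the number of states and the absolute values of the updates. If a configuration has an infinite run, then it has a run of length $N^{O(1)}$ that ends with a nonempty cycle of nonnegative effect~\cite{Rackoff,RY}. (Apply the bound on self-covering runs after adding a step counter.)
\item[(V4)] If $d\le3$, the VASS has size $s$, and a run connects two configurations with entries at most $b$, then some run of length at most $(1+b)2^{O(s)}$ connects them~\cite{Dim}.
\item[(V5)] Reachability is in $\NP$ for one nonnegative counter together with counters ranging over $\ZZ$~\cite{Biziere}.
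\end{itemize}

\subsection{A characterization of Nash equilibria}

The classical description of NE outcomes by punishments takes the following form.

\begin{lemma}\label{lm_ne}
A play is an NE outcome if and only if each player $i$ who loses it has an energy level smaller than $\cred_i(v)$ at each visit to a vertex $v\in V_i$.
\end{lemma}

\begin{proof}
A loser who reaches $v$ with level at least $\cred_i(v)$ can switch there to a winning strategy. Conversely, let the players follow the play, and if a loser $i$ is the first to leave it, at a vertex $v$, let the others force $i$ to lose from $v$. Winners have nothing to gain, so that profile is an NE.
\end{proof}

\section{General constructions}\label{sec_constr}

\subsection{From games to guarded systems}

\begin{definition}[Guarded system]
A \emph{guarded system} has a finite graph $(V,E)$, an initial vertex, a set $\Omega$ of \emph{vital} counters, a set $\Lambda$ of \emph{doomed} counters, updates $r:E\to\ZZ^{\Omega\cup\Lambda}$, and \emph{guards} $g_i:V\to\{-1\}\cup\NN\cup\{+\infty\}$ for $i\in\Lambda$.
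\end{definition}

A \emph{configuration} consists of a vertex, an integer for each vital counter, and a value $x_i\in\NN\cup\{\bot\}$ for each doomed counter $i$. All values are initially $0$. Edges add their updates. A doomed counter that becomes negative \emph{dies}: it takes the value $\bot$ forever. The other counters are \emph{alive}. We write $c\cdot\rho$ for the configuration reached from $c$ by the path $\rho$, and $\eff(\rho)$ for the \emph{effect} of $\rho$, the sum of its updates.

An edge $uv$ \emph{tests} $i$ if $g_i(u)$ is finite, and $i$ is \emph{guarded} if one of its guards is finite. A path is \emph{legal} from $c$ if $x_i\le g_i(u)$ holds, for all $i\in\Lambda$, each time it leaves a vertex $u$. It is \emph{admissible} if moreover the vital counters stay nonnegative. A \emph{solution} is an infinite admissible path from the initial configuration along which every doomed counter dies.

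\begin{proposition}\label{prop_to_system}
From an instance of the payoff problem, one can compute in polynomial space a guarded system of polynomial size that has a solution if and only if the instance is positive. Its vital counters are the winners who have some negative reward, and its doomed counters are the losers. A loser who controls no vertex is not guarded.
\end{proposition}

\begin{proof}
Keep the graph and the rewards. Set $g_i(v)=\cred_i(v)-1$ for $v\in V_i$, and $g_i(v)=+\infty$ otherwise. Apply Lemma~\ref{lm_ne}.
\end{proof}

We write $c'\le c$ if the two configurations have the same vertex and the same vital values, and $x'_i\le x_i$ for all $i\in\Lambda$. We often use \emph{monotonicity}: a path $\rho$ that is legal, or admissible, from $c$ is also so from every $c'\le c$, and $c'\cdot\rho\le c\cdot\rho$.

The \emph{formal value} of an initially alive counter along a path is its initial value plus the updates so far. Its actual value equals the formal one until the latter becomes negative, and is $\bot$ from then on.

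\subsection{From guarded systems to games}

\begin{proposition}\label{prop_to_game}
Consider a guarded system with $\Omega,\Lambda\neq\emptyset$. Assume that every infinite path from the initial configuration that keeps the vital counters nonnegative kills either all the doomed counters or none. Then the existence of a solution reduces in polynomial time:
\begin{itemize}
\item to the payoff problem, with winners $\Omega$ and losers $\Lambda$;
\item to the complement of Nash rational verification, with a deterministic machine and one opponent per vital or guarded counter.
\end{itemize}
\end{proposition}

\begin{proof}
The players are the counters, and the rewards are the updates. Unmentioned rewards are $0$. Add a sink whose loop gives $-1$ to all of $\Omega$. Give each original vertex $v$ to a member of $\Omega$, and add an edge from $v$ to the sink. Just before $v$, insert one vertex for each $i$ with $g_i(v)$ finite. It is controlled by $i$, who can either proceed or go to the sink with reward $-g_i(v)-1$. Finally, begin the game with a chain of vertices, one per member of $\Omega$, where that player can loop or proceed.

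Because of those loops, all of $\Omega$ wins in every NE, so NE outcomes avoid the sink. If an NE outcome is lost by some member of $\Lambda$, it is therefore a path of the system that kills all of $\Lambda$. It is legal, since a loser above a guard would win by going to the sink. Conversely, following a solution is an NE: a loser can deviate only to the sink, and loses there.

For the second reduction, add a Leader who controls no vertex and has the rewards of some member of $\Lambda$. Remove the unguarded members of $\Lambda$, who control no vertex, and set $t=0$.
\end{proof}

\begin{proposition}\label{prop_lower}
For systems as in Proposition~\ref{prop_to_game}, the existence of a solution is:
\begin{enumerate}
\item $\NP$-hard with one vital counter and one unguarded doomed counter;
\item $\PSpace$-hard with one vital and one doomed counter;
\item Ackermann-hard with one doomed counter;
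\item undecidable with two vital and two doomed counters.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first three cases, a \emph{last edge} leads to a vertex whose only outgoing edge is a loop with zero updates.
\begin{enumerate}
\item From an instance of \textsc{SubsetSum} with target $T$, let the path add a subset of the numbers to both counters. The last edge subtracts $T$ from the vital counter and $T+1$ from the doomed one.
\item Take an instance of (V2), with initial and final value $0$. Store its counter in both counters, and use its bound as the guard everywhere. The last edge leaves the target state and subtracts $1$ from the doomed counter only. That counter can die only there, and does so exactly if its value is $0$.
\item Take a VASS, with initial and final vector $0$. Its counters are vital, and an unguarded doomed counter stores their sum. The last edge is as in the previous case.
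\item This is the reduction of~\cite{BRB}. Each counter of a two-counter machine has a vital copy and a doomed copy. A successful zero test is a guard $0$ on the doomed copy. The halting state has a loop that decrements both doomed copies, which cannot die elsewhere.\qedhere
\end{enumerate}
\end{proof}

\section{One winner}\label{sec_winner}

\begin{theorem}\label{thm_one_vital}
For guarded systems with at most one vital counter, the existence of a solution is in $\ExpSpace$. It is in $\PSpace$ when the number of doomed counters is fixed.
\end{theorem}

We may assume that there is exactly one vital counter, by adding one with zero updates if needed. It has index $0$, and its value is written $z$. The doomed counters are $1,\dots,k$. We assume $k\ge1$, since otherwise we have a one-player energy game.

We first make the goal finite. Let $\cred(v)$ be the least $z$ from which some infinite path from $v$ keeps $z$ nonnegative, ignoring guards. Add a vertex $f$, an edge $vf$ subtracting $\cred(v)$ from $z$ whenever $\cred(v)$ is finite, and a loop on $f$ that decrements $z$. Call a configuration \emph{good} if an admissible path leads from it to $c_f=(f,0,\bot,\dots,\bot)$. The original system has a solution if and only if the initial configuration is good.

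Let $N\ge k+2$ bound the number of vertices, the finite guards, and the absolute values of the updates. In this section and its appendices, the constants hidden by $O(\cdot)$ are absolute.

\subsection{Flat paths}

A path is \emph{$(m,L)$-flat} if it can be written as
\begin{equation}\label{eq_form}
\alpha_0\,\beta_1^{n_1}\,\alpha_1\cdots\beta_h^{n_h}\,\alpha_h,
\end{equation}
where $h\le m$, the $\beta_j$ are nonempty cycles, and the \emph{size} $\sum_j|\alpha_j|+\sum_j|\beta_j|$ is at most $L$. Lengths count edges. The \emph{depth} $\dep(\rho)$ is the least initial value of $z$ that stays nonnegative along $\rho$.

Without guards, every path can be made flat at a small cost in depth.

\begin{lemma}[App.~\ref{app_base}]\label{lm_base}
Let $n\ge k+2$. In a graph with at most $n$ vertices and updates in $\{-n,\dots,n\}^{k+1}$, for every path $\rho$ there is a $(2k+4,n^{O(k)})$-flat path, made of edges of $\rho$, with the same ends, the same effect, and depth at most $\dep(\rho)+n^{O(k)}$.
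\end{lemma}

Next, we describe how the exponents of a flat path can vary. Let $\rho$ be admissible from $c$. The form~\eqref{eq_form} is \emph{prepared} if, for each $j$, the path $\alpha_{j-1}$ ends with a copy of $\beta_j$, the path $\alpha_j$ begins with one, and no counter dies in those two copies or between them. Every $(m,L)$-flat path has a prepared form with at most $m+k$ powers and size at most $(4k+3)L$: split the powers at the copies that contain a death, and unroll the first and last copy of each power.

The \emph{points} of a prepared form are the positions in the paths $\alpha_l$, ends included. A vector $y=(\xi,\nu)\in\NN^{k+1}\times\NN^h$ \emph{describes} the run with exponents $\nu$ and initial values $\xi$. The counters that are dead in $c$ stay dead, and have $\xi_i=0$. The \emph{trace} of $y$ at a point $p$ of $\alpha_l$ is
\[X^y(p)=\xi+\sum_{j\le l}\nu_j\,\eff(\beta_j).\]
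We call $y$ a \emph{ray} if $X^y_i(p)\ge0$ whenever the counter $i\in\{0,\dots,k\}$ is alive at $p$ in the run of $\rho$, with equality if the edge of $\alpha_l$ that leaves $p$ tests or kills $i$ in that run.

\begin{lemma}[App.~\ref{app_ray}]\label{lm_ray}
Let $m>k$ and $L\ge N$. There is $P=L^{O(m)}$, with $P\ge NL$, such that the following holds for every integer $b\ge1$. If $y$ describes an admissible run in prepared form, with at most $m$ powers and size at most $L$, then
\[y=y^\circ+\sum_s\lambda_s\,y_s,\]
where the $\lambda_s$ are integers at least $b$, the $y_s$ are rays with entries at most $P$, and $y^\circ$ describes an admissible run with the same deaths and with values at most $bP$. In particular, the value of a counter $i$ that is alive at a point $p$ is
\begin{equation}\label{eq_ray}
x^\circ_i(p)+\sum_s\lambda_sX^{y_s}_i(p),\qquad\text{with }0\le x^\circ_i(p)\le bP.
\end{equation}
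\end{lemma}

\subsection{When the winner's energy is high}

We now extend Lemma~\ref{lm_base} to paths with guards. A \emph{substitute} for a path $\rho$ that is legal from $c$ is a path that is legal from $c$, is made of edges of $\rho$, and has the same ends and the same effect on all $k+1$ coordinates. Its \emph{cost} is its depth minus that of $\rho$.

If no counter dies along $\rho$, a substitute ends in a configuration $\le c\cdot\rho$. Hence, in a legal path, we can replace death-free factors, and also a suffix, by substitutes. Doing so on disjoint factors increases the depth by at most the largest positive cost.

\begin{lemma}[App.~\ref{app_flat}]\label{lm_flat}
There are $m=2^{O(k^2)}$ and $Z=N^{2^{O(k^3)}}$ such that every legal path has an $(m,Z)$-flat substitute of cost at most $Z$.
\end{lemma}

\begin{proof}[Proof sketch]
By induction on the number of alive counters, the path can be cut into flat rounds, each of which tests all of them. If few rounds contain a large value, we store the counters in the vertices during the other rounds, and apply Lemma~\ref{lm_base}. Otherwise, Lemma~\ref{lm_ray} gives a sequence of often repeated cycles whose trace $X_0,X_1,\dots$ is nonnegative and vanishes at tests. We add copies of the $l$-th cycle with weight $l$. That shifts the counters by a multiple of
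\[\sum_{l=1}^{j}l\,(X_l-X_{l-1})=jX_j-\sum_{l<j}X_l.\]
At a test, this is nonpositive, and it is negative as soon as the counter has been affected. All the affected counters thus die without violating a guard. We restore the total effect with later cycles, and apply the induction hypothesis to the rest of the path.
\end{proof}

A configuration is \emph{low} if $0\le z\le Z$. A \emph{hop} is a $((k+1)m,\,(k+1)Z+k+2)$-flat admissible path between two low configurations. We write $P=N^{2^{O(k^3)}}$ for the bound of Lemma~\ref{lm_ray} for the prepared forms of hops.

\begin{corollary}\label{cor_hops}
From every good low configuration, a sequence of hops leads to $c_f$.
\end{corollary}

\begin{proof}
Cut an admissible path to $c_f$ at its low configurations. In each piece, keep the first edge, the last edge, and the edges where a counter dies. At most $k+1$ factors remain. They are death-free and satisfy $z>Z$ throughout, so the substitutes of Lemma~\ref{lm_flat} keep $z$ nonnegative. Conclude by monotonicity.
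\end{proof}

\subsection{When the winner's energy is low}

An alive doomed counter is \emph{free} in a good configuration if that configuration remains good whatever is added to that counter.

\begin{lemma}[App.~\ref{app_trunc}]\label{lm_trunc}
There is $B=N^{2^{O(k^3)}}$, with $B>Z$, such that in a good low configuration every doomed counter with value at least $B$ is free.
\end{lemma}

\begin{proof}[Proof sketch]
A large counter has to decrease before it dies. During that descent we find a ray inside a hop, or a cycle made of hops, whose repetition kills some counter and increases only large counters. By induction on the number of alive counters, those increases are harmless.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_one_vital}]
A non-deterministic algorithm stores one configuration, with values at most $(B+1)P$. At each step it either takes an admissible edge or, in a low configuration, lowers to $B$ all the values that exceed $B$. It accepts in $c_f$. If it accepts, then by Lemma~\ref{lm_trunc} and backward induction all the stored configurations were good.

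Conversely, let hops lead from the initial configuration $c_0$ through $c_1,c_2,\dots$ to $c_f$. Suppose that the algorithm holds some $c\le c_t$ with values at most $B$. The next hop is admissible from $c$. Apply Lemma~\ref{lm_ray} to that run, with $b=B+1$. By~\eqref{eq_ray}, all the rays have trace zero at the start, and trace zero on $z$ at the end. So $y^\circ$ describes an admissible run from $c$ to a configuration $\le c_{t+1}$, with values at most $(B+1)P$. The algorithm can follow it and then lower the values. It thus reaches $c_f$.

The space used is $2^{O(k^3)}\log N$, plus a polynomial, and we conclude by Savitch's theorem.
\end{proof}

\section{One loser}\label{sec_loser}

The next statement allows any number of unguarded doomed counters. We will need one for Leader.

\begin{theorem}\label{thm_one_guarded}
For guarded systems with at most one guarded counter, the existence of a solution is decidable in Ackermannian time, and in primitive recursive time when the number of counters is fixed.
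\end{theorem}

\begin{proof}
We build a VASS of exponential size, with one copy of each doomed counter and two copies of each vital counter. Its states record the vertex and the set of dead counters.

A finite guard $g$ on an alive counter is simulated by guessing $0\le j\le g$, subtracting $j$, testing for zero, and adding $j$ back. Only one counter is ever tested. The death of $i$ on an edge $e$ is simulated by guessing $0\le j<-r_i(e)$, subtracting $j$, and never updating $i$ again.

At some moment after all the deaths, the VASS memorizes its vertex and stops updating the second copies of the vital counters. On a later return to that vertex, it may go to a final state. There, it can decrement the two copies of a counter together, or the first copy alone.

Reaching the final state with all counters at zero certifies the guessed deaths, and shows that the last cycle has nonnegative effect on the vital counters. Repeating that cycle gives a solution. Conversely, by Dickson's lemma, every solution contains such a cycle after its last death. We conclude by (V1).
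\end{proof}

\begin{theorem}[App.~\ref{app_three}]\label{thm_three}
For guarded systems with at most three counters, the existence of a solution is in $\PSpace$.
\end{theorem}

\section{Rational verification}\label{sec_main}

We can now classify the two problems.

\begin{theorem}\label{thm_payoff}
Consider the payoff problem in energy games, with $w$ winners and $\ell$ losers.
\begin{enumerate}
\item For $w\le1$, it is in $\ExpSpace$. It is $\PSpace$-complete for $w=1$ and each fixed $\ell\ge1$.
\item For $\ell\le1$ and unbounded $w$, it is Ackermann-complete.
\item For all fixed $w,\ell\ge2$, it is undecidable.
\item For games with two players, and for games with three players, it is $\PSpace$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bounds follow from Proposition~\ref{prop_to_system} and Theorems~\ref{thm_one_vital}, \ref{thm_one_guarded} and~\ref{thm_three}. The lower bounds follow from Propositions~\ref{prop_to_game} and~\ref{prop_lower}. To increase $w$ or $\ell$, duplicate a counter.
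\end{proof}

\begin{theorem}\label{thm_rv}
In energy games, Nash rational verification against $n$ opponents, with a deterministic machine or not, is:
\begin{itemize}
\item $\coNP$-complete for $n=1$;
\item $\PSpace$-complete for $n=2$;
\item $\PSpace$-hard and decidable in primitive recursive time for $n=3$;
\item undecidable for $n\ge4$~\cite{BRB}.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Hardness.} Combine Proposition~\ref{prop_to_game} with cases 1, 2 and 4 of Proposition~\ref{prop_lower}, adding idle opponents if necessary.

\emph{Easiness.} Take the product game of Theorem~\ref{thm_product}. If $t<0$, the instance is positive. If $t\ge1$, it is negative, because an NE exists. Otherwise, it is negative exactly when some NE is lost by Leader. We try each set of winning opponents, and apply Proposition~\ref{prop_to_system}. Demon yields no counter, Leader yields an unguarded doomed counter, and each opponent yields at most one counter.

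For $n=3$, the vital and the guarded counters thus number at most three together. So there is at most one vital counter or at most one guarded counter, and Theorem~\ref{thm_one_vital} or Theorem~\ref{thm_one_guarded} applies. For $n=2$, there are at most three counters, and Theorem~\ref{thm_three} applies. For $n=1$, an $\NP$ algorithm for the negative instances is given in App.~\ref{app_one}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Biziere} C. Bizi\`ere, W. Czerwi\'nski, R. Guttenberg, J. Leroux, V. Michielini, \L. Orlikowski, A. Puch, H. Sinclair-Banks. Reachability in VASS extended with integer counters. arXiv:2603.05221, 2026.
\bibitem{Blondin} M. Blondin, M. Englert, A. Finkel, S. G\"oller, C. Haase, R. Lazi\'c, P. McKenzie, P. Totzke. The reachability problem for two-dimensional vector addition systems with states. \emph{J. ACM} 68(5), 2021.
\bibitem{BFLMS} P. Bouyer, U. Fahrenberg, K. G. Larsen, N. Markey, J. Srba. Infinite runs in weighted timed automata with energy constraints. \emph{FORMATS}, 2008.
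\bibitem{Brice} L. Brice. \emph{Equilibria in multiplayer graph games: an algorithmic study}. PhD thesis, arXiv:2605.19954.
\bibitem{BRB} L. Brice, J.-F. Raskin, M. van den Bogaard. Rational verification and checking for Nash and subgame-perfect equilibria in graph games. arXiv:2301.12913, 2023. Short version in \emph{MFCS}, 2023.
\bibitem{Brim} L. Brim, J. Chaloupka, L. Doyen, R. Gentilini, J.-F. Raskin. Faster algorithms for mean-payoff games. \emph{Formal Methods Syst. Des.} 38(2), 2011.
\bibitem{CDOT} R. Condurache, C. Dima, Y. Oualhadj, N. Troquard. Rational synthesis in the commons with careless and careful agents. \emph{AAMAS}, 2021.
\bibitem{CO} W. Czerwi\'nski, \L. Orlikowski. Reachability in vector addition systems is Ackermann-complete. \emph{FOCS}, 2021.
\bibitem{Dim} \emph{Dimension and the complexity of VASS reachability}. Preprint, arXiv:2612.10793, 2026.
\bibitem{FJ} J. Fearnley, M. Jurdzi\'nski. Reachability in two-clock timed automata is PSPACE-complete. \emph{Inf. Comput.} 243, 2015.
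\bibitem{GU} E. Gr\"adel, M. Ummels. Solution concepts and algorithms for infinite multiplayer games. In \emph{New Perspectives on Games and Interaction}, 2008.
\bibitem{GNPW} J. Gutierrez, M. Najib, G. Perelli, M. Wooldridge. On the complexity of rational verification. arXiv:2207.02637, 2022.
\bibitem{GCL} R. Guttenberg, W. Czerwi\'nski, S. Lasota. Reachability and related problems in vector addition systems with nested zero tests. arXiv:2502.07660, 2025.
\bibitem{KS} O. Kupferman, N. Shamash Halevy. Energy games with resource-bounded environments. \emph{CONCUR}, 2022.
\bibitem{Leroux} J. Leroux. The reachability problem for Petri nets is not primitive recursive. \emph{FOCS}, 2021.
\bibitem{Rackoff} C. Rackoff. The covering and boundedness problems for vector addition systems. \emph{Theor. Comput. Sci.} 6, 1978.
\bibitem{ThreeVASS} \emph{Reachability in 3-VASS is PSPACE-complete}. Preprint, arXiv:2612.16994, 2026.
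\bibitem{Reinhardt} K. Reinhardt. Reachability in Petri nets with inhibitor arcs. \emph{Electron. Notes Theor. Comput. Sci.} 223, 2008.
\bibitem{RY} L. E. Rosier, H.-C. Yen. A multiparameter analysis of the boundedness problem for vector addition systems. \emph{J. Comput. Syst. Sci.} 32(1), 1986.
\bibitem{Schrijver} A. Schrijver. \emph{Theory of Linear and Integer Programming}. Wiley, 1986.
\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lm_base}}\label{app_base}

\emph{Moving cycles.} Mark the first and the last visit of $\rho$ to each vertex. Between consecutive marks, erase simple cycles until a simple path remains. What is left is a path $\alpha$ of length at most $2n^2$ that contains all the marks.

Reinsert each erased cycle at the first visit to its base vertex if its effect on $z$ is nonnegative, and at the last visit otherwise. At each mark, put the nonnegative cycles first. Replace the cycles that have the same base vertex and the same effect by consecutive copies of one of them. We obtain powers $\beta_1^{n_1},\dots,\beta_M^{n_M}$, in that order, with $M=n^{O(k)}$.

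Let $u_j$ be the effect of $\beta_j$ on $z$, and let $\delta=\dep(\rho)+2n^3$. Nonnegative cycles have moved backward, and negative ones forward. So the cycles inserted up to a mark have at least the effect on $z$ of those erased before that mark, which is at least $-\delta$. By the order chosen at each mark, it follows that $\sum_{j\le l}n_ju_j\ge-\delta$ for all $l$.

\emph{Keeping few large exponents.} Call \emph{generators} the unit vectors $e_j\in\NN^M$, and the vectors $|u_l|e_j+u_je_l$ for $j<l$ and $u_j>0>u_l$. The \emph{debt} of $e_l$ is $|u_l|$ if $u_l<0$. All the other generators have debt $0$.

Scan the powers from left to right, matching each loss on $z$ with earlier unmatched gains as far as possible. This writes $(n_j)_j$ as a nonnegative real combination of generators, with total debt at most $\delta$. Round the coefficients down. The remainder is a vector of $\NN^M$ with entries $n^{O(k)}$.

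The total effect and the debt of a generator form a vector of $\ZZ^{k+2}$, with entries at most $2n^4$ in absolute value. By Cramer's rule, any $k+3$ such vectors satisfy a nontrivial integer linear relation with coefficients bounded by some $\Delta=n^{O(k)}$. Suppose that $k+3$ generators have coefficients at least $\Delta$. Take such a relation, with at least one positive coefficient, and subtract it repeatedly until one of those $k+3$ coefficients is below $\Delta$. The coefficients stay nonnegative, and the total effect and the total debt are unchanged.

In the end, at most $k+2$ generators have a coefficient at least $\Delta$, and they involve at most $2k+4$ cycles. After adding the remainder back, every other cycle has exponent $n^{O(k)}$, and we unroll it. The new exponents $n'_j$ satisfy $\sum_{j\le l}n'_ju_j\ge-\delta-n^{O(k)}$ for all $l$, since each generator contributes at least the opposite of its debt. The edges of $\alpha$ and one incomplete cycle add at most $2n^3+n^2$ to the depth.\qed

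\section{Proof of Lemma~\ref{lm_ray}}\label{app_ray}

Fix the prepared form. In the run described by a vector $y'$, the formal value of a counter $i$ at a point $p$ is $X^{y'}_i(p)$ plus a constant of absolute value at most $NL$. Let $Q$ be the polyhedron of the nonnegative real vectors $y'$ that vanish on the initially dead counters and satisfy the following. For each point $p$, in some $\alpha_l$, and each counter $i$ alive at $p$ in the given run, that formal value:
\begin{itemize}
\item is nonnegative;
\item is at most the guard, if the edge of $\alpha_l$ leaving $p$ tests $i$;
\item is at most $-r_i(e)-1$, if that edge $e$ kills $i$ in the given run.
\end{itemize}
Then $y\in Q$, and the integer vectors of the recession cone of $Q$ are the rays. Inside a power, each value lies between the corresponding values in the two surrounding copies of the cycle. So every integer vector of $Q$ describes an admissible run with the same deaths.

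There are $q\le\min(2m,2L)$ variables, and the coefficients are $L^{O(1)}$. All the subdeterminants of the system are therefore bounded by some $\Delta=L^{O(m)}$, whatever the number of inequalities. By the Minkowski--Weyl and Carath\'eodory theorems and Cramer's rule~\cite{Schrijver}, we have $y=v+\sum_{s\le q}\mu_sy_s$, where $v\in Q$, the $y_s$ are rays, all those vectors have entries at most $\Delta$, and the $\mu_s$ are nonnegative reals.

Keep the indices with $\mu_s\ge b$, and set $\lambda_s=\lfloor\mu_s\rfloor$ for them. The vector $y^\circ=y-\sum_s\lambda_sy_s$ is an integer vector of $Q$, with entries at most $(q+1)b\Delta$. The values in its run are thus at most $b\,L^{O(m)}$. Equation~\eqref{eq_ray} holds because traces are linear.\qed

\section{Proof of Lemma~\ref{lm_flat}}\label{app_flat}

We prove by induction on $a$ that a path that is legal from a configuration with at most $a$ alive doomed counters has an $(m_a,L_a)$-flat substitute of cost at most $L_a$. For $a=0$, Lemma~\ref{lm_base} gives $m_0=2k+4$ and $L_0=N^{O(k)}$. We will obtain
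\begin{equation}\label{eq_rec}
m_a=2^{O(k)}m_{a-1},\qquad L_a=L_{a-1}^{\,2^{O(k)}m_{a-1}},
\end{equation}
which yields the lemma for $a=k$. Legality does not depend on $z$, so we give $z$ an initial value large enough for all the paths below to be admissible.

Let $\rho$ be legal from a configuration whose set $A$ of alive doomed counters has size $a\ge1$. The part of $\rho$ that follows the first death, if any, is handled by the induction hypothesis. Keeping the edge of that death, we may assume that $\rho$ is death-free.

\paragraph{Step 1: flat rounds.}
A factor that does not test some $i\in A$ has an $(m_{a-1},L_{a-1})$-flat substitute. Indeed, declare $i$ dead and apply the induction hypothesis. The resulting path uses no new edge, so it does not test $i$ either.

Cut $\rho$ greedily into \emph{rounds}, the shortest factors that test every counter of $A$, followed by a remainder that misses some counter. In each round, keep the first edge that tests each counter. The rest of the round consists of at most $k$ factors, each of which misses some counter. Replace all those factors, and the remainder, by flat substitutes. Each round is now $(km_{a-1},k(L_{a-1}+1))$-flat, and still tests all of $A$.

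A death may have appeared in some round. The first such round is flat, and what follows it is handled by the induction hypothesis. It therefore suffices to treat a death-free concatenation of flat rounds. We put each round in prepared form.

\paragraph{Step 2: tall rounds.}
Let $w=3^{2k+1}$ and $K=w(2w+1)$. In this appendix, $P$ denotes the bound of Lemma~\ref{lm_ray} for a concatenation of $2w+1$ prepared rounds, so that $P=L_{a-1}^{2^{O(k)}m_{a-1}}$. Let $b=P^{O(k)}$ be the bound that Step~4 requires; this is not circular, because $P$ does not depend on $b$. A round is \emph{tall} if some counter of $A$ exceeds $bP$ in it.

Consider a sequence of consecutive rounds that are not tall. Form the graph whose vertices are the pairs (vertex, values of $A$) that it visits, and whose edges are its steps. That graph has at most $N(bP+1)^k$ vertices, and all its paths are legal and death-free. By Lemma~\ref{lm_base}, the sequence has a death-free $(2k+4,P^{O(k^3)})$-flat substitute of cost $P^{O(k^3)}$. If there are fewer than $K$ tall rounds, this concludes.

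Otherwise, let $\pi$ be the prefix that ends with the $K$-th tall round. It contains $w$ disjoint \emph{windows}, each made of a tall round, the $w$ rounds before it and the $w$ rounds after it. Outside the windows, replace as above each maximal sequence of rounds of $\pi$ that are not tall. Then $\pi$ is $(2^{O(k)}m_{a-1},P^{O(k^3)})$-flat, and the configurations in the windows have not changed.

We will modify exponents in the windows so that $\pi$ stays legal, keeps its effect, and kills a counter. The induction hypothesis then applies to the rest of the path.

\paragraph{Step 3: a long trace.}
Apply Lemma~\ref{lm_ray} to each window. A counter of $A$ exceeds $bP$ in the central round, hence at one of its points. By~\eqref{eq_ray}, some ray $(\xi,\nu)$ with coefficient at least $b$ has a trace that is nonzero on $A$ at that point. Fix such a ray for each window, and restrict all traces to $A$. There are two cases.
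\begin{itemize}
\item \emph{In some window, the trace is nonzero at all the points of the first $w$ rounds, or at all the points of the last $w$ rounds.} Call those $w$ rounds \emph{blocks}, and let $X$ be the trace on them. A power in those rounds is \emph{active} if its entry in $\nu$ is positive.
\item \emph{In each window, the trace vanishes at a point of the first $w$ rounds and at a point of the last $w$ rounds.} Let $X$ be the trace between those two points in each window, and zero everywhere else. A power is \emph{active} if it lies between two such points and its entry in $\nu$ is positive. The \emph{blocks} go from the start of a window to the start of the next one, and the last block is the last window.
\end{itemize}
In both cases, we have $w$ consecutive blocks and a vector $X\in\NN^A$ that changes only across active powers, with the following properties.
\begin{itemize}
\item[(a)] An active power $\beta_j^{n_j}$ has $n_j\ge b$, and it adds to $X$ the restriction of $\nu_j\eff(\beta_j)$ to $A$, where $1\le\nu_j\le P$.
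\item[(b)] If an edge outside the active powers tests $i\in A$, then $X_i=0$ there. If an active cycle tests $i$, then $X_i=0$ on both sides of its power.
\item[(c)] Each block tests all of $A$, and contains a point where $X\ne0$.
\end{itemize}
Property (b) follows from the definition of rays, since each power is surrounded by copies of its cycle.

For an interval $I$ of blocks, let $S(I)$ be the set of counters $i$ such that $X_i>0$ somewhere in $I$. Let $F(I)\subseteq\mathbb{Q}^{k+1}$ be the linear span of the effects of the active cycles of $I$. Both grow with $I$, and $1\le|S(I)|+\dim F(I)\le2k+1$. Start from all $w$ blocks and split them into three equal parts. If that sum is smaller for one part, continue with that part. This happens at most $2k$ times. We end with an interval $I=I_1I_2I_3$ whose three parts all have the same set $S\neq\emptyset$ and the same space $F$ as $I$.

\paragraph{Step 4: changing the exponents.}
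Number the active powers of $I$ from $1$, and let the first $h$ be those of $I_1I_2$. Let $X^0$ be the value of $X$ at the start of $I$, and $X^j$ its value after the $j$-th active power.

The vector $u=\sum_{j\le h}j\,\nu_j\eff(\beta_j)$ belongs to $F=F(I_3)$, and its entries are $P^{O(1)}$. By Cramer's rule, there are an integer $\theta>N$ and integers $\delta_j$, for the active powers of $I_3$, such that
\[\theta u+\sum_{j>h}\delta_j\eff(\beta_j)=0,\]
all of absolute value $P^{O(k)}$. For $j\le h$, set $\delta_j=\theta j\nu_j$. We choose $b=P^{O(k)}$ as a bound on all the $|\delta_j|$.

Replace each $n_j$ by $n_j+\delta_j$, which is nonnegative by (a). The effect of $\pi$ is unchanged. Only $P^{O(k)}$ edges are inserted or removed, so the depth grows by at most $P^{O(k)}$. It remains to check the guards.
\begin{itemize}
\item \emph{Let $i\in A\setminus S$.} The active cycles of $I$ have no effect on $i$. So $i$ meets its guards with the same values as before.
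\item \emph{Let $i\in S$.} After the $j$-th active power, for $0\le j\le h$, its formal value has been shifted by
\[\theta\sum_{l=1}^{j}l\,(X^l_i-X^{l-1}_i)=\theta\Big(jX^j_i-\sum_{l<j}X^l_i\Big).\]
If $i$ is tested between that power and the next, then $X^j_i=0$ by (b), so the shift is nonpositive. If $i$ is tested inside that power, then $X^{j-1}_i=X^j_i=0$. The cycle has no effect on $i$, and the same nonpositive shift applies to all its copies. Thus all the guards on $i$ hold in $I_1I_2$.

Moreover, $X_i$ is positive somewhere in $I_1$, and $I_2$ tests $i$. At that test, the shift is at most $-\theta<-N$, while the old value was at most $N$. So $i$ is dead by then, and all its later guards hold.
\end{itemize}
The new prefix is therefore a substitute for $\pi$, and it kills all of $S$. By monotonicity, the rest of the path is still legal. It now starts with fewer than $a$ alive doomed counters, and we apply the induction hypothesis to it.

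The final path consists of $2^{O(k)}$ flat parts, each with $2^{O(k)}m_{a-1}$ powers and size $P^{O(k^3)}$. It was obtained by a bounded number of successive replacements of disjoint factors, each of cost $P^{O(k^3)}$. This proves~\eqref{eq_rec}.\qed

\section{Proof of Lemma~\ref{lm_trunc}}\label{app_trunc}

We define $Z+1=B_0\le B_1\le\dots\le B_k=B$ so that the statement holds, with $B_a$, for configurations with at most $a$ alive doomed counters. For $a=0$ there is nothing to prove. For $a\ge1$, set
\[b=B_{a-1},\qquad s=Nb(P+1),\qquad d_l=(2s)^{(k+4)^l},\qquad B_a=d_k.\]
This gives $B=N^{2^{O(k^3)}}$. Below, ``counter'' means doomed counter. We use the induction hypothesis in the following form.
\begin{itemize}
\item[$(*)$] Let $c$ be good and low. Let $c'$ have the same vertex, the same $z$, and fewer than $a$ alive counters. If $x'_h\le x_h$ whenever $x_h<b$, then $c'$ is good.
\end{itemize}
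Indeed, the pointwise minimum of $c$ and $c'$ is good by monotonicity, and has fewer than $a$ alive counters. We get $c'$ from it by increasing, one after the other, counters whose value is at least $b$.

Suppose now that $c_0$ is good and low, with $a$ alive counters, and that a counter $j$ has value at least $B_a$ but is not free. By Corollary~\ref{cor_hops}, hops lead from $c_0$ through good configurations $c_1,c_2,\dots$ to $c_f$. Apply Lemma~\ref{lm_ray} to each hop, with the threshold $b$. Since $b>Z$, all the rays obtained have trace zero on $z$ at both ends of their hop.

A hop is \emph{steep for $i$} if one of those rays has a trace with $X_i(\mathrm{start})>X_i(p)$ at some point $p$ where $i$ is alive. Traces vanish at tests and deaths, so~\eqref{eq_ray} gives:
\begin{itemize}
\item[$(**)$] Let a hop not be steep for an alive counter $i$. If $i$ starts above $bP$, the hop neither tests nor kills it. If $i$ survives the hop, it decreases by at most $bP$.
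\end{itemize}

\paragraph{Steep hops.}
\emph{If $j$ exceeds $s$ in $c_t$, and the hop from $c_t$ is steep for some counter $i$, then $j$ is free in $c_t$.}

Choose $i=j$ if possible. Otherwise, by $(**)$, the hop does not test $j$, and $j$ exceeds $b$ in $c_{t+1}$. Let $(\xi,\nu)$ be a ray that witnesses steepness for $i$, with trace $X$. Add any $M\in\NN$ to $j$ in $c_t$, and add $\mu\nu$ to the exponents of the hop, for a large $\mu\ge M$. The formal value of a counter $h$ at a point $p$ is shifted by $\mu(X_h(p)-X_h(\mathrm{start}))$, plus $M$ if $h=j$.

Where $h$ was tested while alive, or was killed, we have $X_h(p)=0$, and the shift is nonpositive. For $h=j$, this is because such a point exists only if $i=j$, and then $X_j(\mathrm{start})>0$. The shift on $z$ is nonnegative, and it is zero at the end. Values inside powers lie between those in the surrounding copies. So the new run is admissible, and it kills every counter that the hop killed. For $\mu$ large enough, it also kills $i$.

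A counter $h\neq i$ that is alive and below $b$ in $c_{t+1}$ differs from $j$, and has $X_h(\mathrm{end})=0$ by~\eqref{eq_ray}. Its final value has thus not increased. By $(*)$, applied to $c_{t+1}$, the new run ends in a good configuration. This proves the claim.

\paragraph{A slow descent.}
Let $t^*$ be the first index at which $j$ is at most $s$, or fewer than $a$ counters are alive. Suppose that $t<t^*$ and that $j$ is not free in $c_t$. By the claim, the hop from $c_t$ is steep for no counter. By $(**)$, it does not test $j$, and it leaves $j$ above $b$. So $j$ is not free in $c_{t+1}$ either.

By induction, $j$ exceeds $b$ and is not free in $c_{t^*}$. That configuration must therefore still have $a$ alive counters, and $j$ is at most $s$ in it. By $(**)$, each hop before $t^*$ decreases each counter by at most $s$, and tests no counter that starts above $s$.

Say that a counter \emph{falls from $d$} on an interval of indices if it is at least $d$ at one index and at most $s$ at a later one. If $d>s$, there is then a subinterval on which it starts at $d$ or more, stays above $s$, and ends at $2s$ or less.

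The counter $i_k=j$ falls from $d_k$ on $[0,t^*]$; let $J_k$ be such a subinterval. As long as some counter $i_{l-1}$ falls from $d_{l-1}$ on $J_l$, let $J_{l-1}\subseteq J_l$ be such a subinterval for it. Those counters are distinct, because each stays above $s$ on its interval. So the process stops at some $J_l$ with $l\ge1$. Set $i=i_l$ and $d=d_{l-1}$. On $J_l$, a counter that has reached $d$ stays above $s$ afterwards.

For $t\in J_l$, let $H(t)$ consist of $i$ and of the counters that have been at least $d$ in $J_l$ up to index $t$. That set grows, so $J_l$ splits into at most $k$ intervals on which it is constant. On one of them, where we call it $H$, the counter $i$ decreases by at least
\[\frac{d^{k+4}-(k+1)s}{k}\ge s^2d^k.\]
Counting the first index, $i$ therefore reaches a new minimum at more than $sd^k$ indices of that interval. There are at most $N(Z+1)\le s$ choices for the vertex and $z$, and the alive counters outside $H$ are below $d$. So two of those indices, $t_1<t_2$, agree on the vertex, on $z$, and on all the counters outside $H$.

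The hops from $c_{t_1}$ to $c_{t_2}$ form a cycle. It decreases $i$, and it has no effect on $z$ or on the alive counters outside $H$. It tests no counter of $H\cup\{j\}$, since those exceed $s$ at all the indices from $t_1$ to $t_2$. Whatever we add to $j$ in $c_{t_1}$, we can thus repeat that cycle admissibly until $i$ dies. The configuration reached differs from $c_{t_1}$ only on $H\cup\{j\}$, where $c_{t_1}$ exceeds $b$. By $(*)$, it is good. So $j$ is free in $c_{t_1}$, a contradiction.\qed

\section{Proof of Theorem~\ref{thm_three}}\label{app_three}

Theorem~\ref{thm_one_vital} covers at most one vital counter, and (V3) covers systems without doomed counters. There remain two vital counters and one doomed counter $x$. Let $N\ge2$ bound the number of vertices, the finite guards and the absolute values of the updates. We show that if there is a solution, there is one that is a lasso of exponential length, whose cycle comes after the death of $x$ and has nonnegative effect on the vital counters. Such a lasso can be guessed in polynomial space.

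Consider a solution just after $x$ dies, at a vertex $v$. By (V3), it can be continued by a lasso of length $N^{O(1)}$. That lasso is also admissible from the vector $y$ obtained by capping the vital values at $N^{O(1)}$.

For $I\subseteq\Omega$, an \emph{$I$-path} is a legal path that ends in $v$ with $x$ dead, keeps the counters of $I$ nonnegative, and leaves them at least at their value in $y$. The other vital counters are ignored. A \emph{checkpoint} is a configuration with $x\le N$, including $x=\bot$. We prove, following Rackoff's induction, that if an $I$-path starts from a checkpoint, then so does one of length at most some exponential bound $\ell_{|I|}$, independent of that checkpoint.

Set $\ell_{-1}=0$ and $b=1+\lVert y\rVert_\infty+N\ell_{|I|-1}$. Follow the $I$-path up to the first checkpoint $c$ where some $h\in I$ is at least $b$, or up to its end $c$ if there is none. In the first case, replace the rest by an $(I\setminus\{h\})$-path of length at most $\ell_{|I|-1}$. In both cases, the rest is now an $I$-path from the configuration $\hat c$ obtained by capping the vital values of $c$ at $b$.

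After cutting repetitions, at most $N(N+2)b^2$ checkpoints precede $c$, and their values on $I$ are below $b$. Consider a factor of more than one edge between consecutive checkpoints. After its first edge, each edge starts with $x>N$, and so neither tests nor kills $x$. That part is a run of the VASS with counters $I\cup\{x\}$ made of the edges that do not test $x$. Any run of that VASS with the same ends can replace it, and (V4) provides one of exponential length.

For the factor that ends in $c$, it suffices to reach the vertex of $c$ with the same value of $x$, and with vital values at least those of $\hat c$. We apply (V4) after adding a final state whose loops decrement the counters of $I$.

The induction has three levels, so $\ell_2$ is exponential. The case $I=\Omega$, from the initial configuration, concludes.\qed

\section{Proof of Theorem~\ref{thm_rv} for one opponent}\label{app_one}

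We decide in $\NP$ whether the product game has an NE lost by Leader. Credits can be computed by binary search with an $\NP\cap\coNP$ oracle, hence within an $\NP$ algorithm. We store the formal value of Leader's energy in a counter ranging over $\ZZ$. It is frozen at a guessed moment, and must then be negative. We guess whether the opponent wins.

\begin{itemize}
\item \emph{The opponent wins.} Her energy is a nonnegative counter. We ask for a finite path on which Leader loses, and that leaves her enough energy to survive along some infinite continuation. The amount needed at each vertex is a one-player credit. This is in $\NP$ by (V5).

\item \emph{The opponent loses.} The guarded system has two doomed counters and no vital one, and its graph has no dead end. We need a finite legal path that kills both counters. If there is one, add a vital counter with zero updates, cut the path at the deaths, and apply Lemma~\ref{lm_flat} to each factor. Then apply Lemma~\ref{lm_ray} with $b=1$. Since the initial values are zero, $y^\circ$ describes a legal path from the initial configuration that kills both counters, with values at most some $C=N^{O(1)}$.

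We may thus replace the opponent's infinite guards by $C$. Let $g$ be the resulting guard function, and $x$ her formal energy. At the current vertex $v$, store $g(v)-x$ in a nonnegative counter; each edge changes it by a constant. At a guessed moment, check that $x<0$ by subtracting $g(v)+1$, and ignore that counter afterwards. Since $g\ge-1$, the counter is indeed nonnegative up to and including the moment of her death. Again, (V5) applies.\qed
\end{itemize}

\end{document}
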